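# A short proof of Shibukawa's Meixner–Laguerre generating function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibukawa proved that, on a symmetric cone, the double generating function of the multivariate Meixner polynomials equals the generating function of the Laguerre polynomials. He also gave its closed form and a Charlier analogue. We derive the whole theorem from one commutator and Newton's binomial series, for all complex parameters at once. Convergence on the full domain then follows from Cauchy's inequality. The Laguerre generating function is proved along the way, not assumed.

## 1. The theorem

We use the setting of [FK] and [S]. Let $V$ be a simple Euclidean Jordan algebra with dimension $n$, rank $r$, Peirce constant $d$, unit $e$, determinant $\Delta$ and quadratic representation $P$. Extend $(z|w)=\operatorname{tr}(zw)$ bilinearly to $V^{\mathbb C}$.

Let $K$ be the identity component of $\operatorname{Aut}V$. Let $U\supset K$ be the identity component of the unitary part of the structure group of $V^{\mathbb C}$. The compact group $U$ preserves the spectral norm $|z|$ and satisfies $P(uz)=uP(z)u^{\mathsf T}$. Haar measures have mass 1. On the ball $\mathcal D=\{|z|<1\}$ the element $e-z$ is invertible, and $\Delta(e-z)^{-\alpha}$ denotes the branch equal to 1 at $z=0$.

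Fix a Jordan frame $e_1,\dots,e_r$. The subalgebra $V^{(j)}=\{z:(e_1+\dots+e_j)z=z\}$ has dimension $j+\frac d2j(j-1)$. Let $\Delta_j(z)$ be the determinant in $V^{(j)}$ of the orthogonal projection of $z$, and let $\Delta_0=1$. Bold letters denote partitions with at most $r$ parts. Put
$$
\Delta_{\mathbf m}=\prod_{j=1}^r(\Delta_j/\Delta_{j-1})^{m_j},\qquad
\Phi_{\mathbf m}(z)=\int_K\Delta_{\mathbf m}(gz)\,dg .
$$
These are homogeneous polynomials of degree $|\mathbf m|$, equal to 1 at $e$.

The box $\square$ in row $i$ and column $j$ of a Young diagram has *content* $\kappa(\square)=j-1-\frac d2(i-1)$. For $\mathbf k\subset\mathbf m$ put
$$
(\alpha)_{\mathbf m/\mathbf k}=\prod_{\square\in\mathbf m\setminus\mathbf k}(\alpha+\kappa(\square)),\qquad
(\alpha)_{\mathbf m}=(\alpha)_{\mathbf m/\mathbf 0}.
$$

We use three standard facts, none of which involves $\alpha$.

**(F1) Decomposition** [FK, Ch. XI]. The polynomials on $V^{\mathbb C}$ form a direct sum of pairwise inequivalent irreducible $U$-modules $\mathcal P_{\mathbf m}$, with highest weight vectors $\Delta_{\mathbf m}$. The $K$-invariants in $\mathcal P_{\mathbf m}$ are the multiples of $\Phi_{\mathbf m}$.

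**(F2) Normalization** [FK, Prop. XII.1.3(i)]. Put $d_{\mathbf m}=\dim\mathcal P_{\mathbf m}$, $\omega_{\mathbf m}=d_{\mathbf m}/(\frac nr)_{\mathbf m}$ and $\Psi_{\mathbf m}=\omega_{\mathbf m}\Phi_{\mathbf m}$. Then $e^{\operatorname{tr}z}=\sum_{\mathbf m}\Psi_{\mathbf m}(z)$.

**(F3) Support** (see [OO]). The binomial coefficients, defined by $\Phi_{\mathbf m}(e+z)=\sum_{\mathbf k}\binom{\mathbf m}{\mathbf k}\Phi_{\mathbf k}(z)$, vanish unless $\mathbf k\subset\mathbf m$.

Fact (F2) only identifies the constants $\omega_{\mathbf m}$, whose explicit values we never use. For completeness, Section 5 derives (F3) from (F1).

The Laguerre, Meixner and Charlier polynomials are
$$
\begin{aligned}
L^{(\alpha-n/r)}_{\mathbf m}(w)&=\omega_{\mathbf m}\sum_{\mathbf k\subset\mathbf m}(\alpha)_{\mathbf m/\mathbf k}\binom{\mathbf m}{\mathbf k}\Phi_{\mathbf k}(-w),\\
M_{\mathbf m}(\mathbf x;\alpha,c)&=\sum_{\mathbf k\subset\mathbf m}\frac{(1-1/c)^{|\mathbf k|}}{\omega_{\mathbf k}(\alpha)_{\mathbf k}}\binom{\mathbf m}{\mathbf k}\binom{\mathbf x}{\mathbf k},\\
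C_{\mathbf m}(\mathbf x;a)&=\sum_{\mathbf k\subset\mathbf m}\frac{(-1/a)^{|\mathbf k|}}{\omega_{\mathbf k}}\binom{\mathbf m}{\mathbf k}\binom{\mathbf x}{\mathbf k}.
\end{aligned}
$$
Since $(\alpha)_{\mathbf m}/(\alpha)_{\mathbf k}=(\alpha)_{\mathbf m/\mathbf k}$, the product $(\alpha)_{\mathbf m}M_{\mathbf m}$ is a polynomial in $\alpha$ and is defined for every $\alpha$.

**Theorem** ([S, Theorem 3.5]). *Let $\alpha\in\mathbb C$ and $a,c\in\mathbb C\setminus\{0\}$.*

*(1) For $z\in\mathcal D$ and $w\in V^{\mathbb C}$,*
$$
\begin{aligned}
\sum_{\mathbf m}e^{\operatorname{tr}w}L^{(\alpha-n/r)}_{\mathbf m}\big((\tfrac1c-1)w\big)\Phi_{\mathbf m}(z)
&=\sum_{\mathbf m,\mathbf x}(\alpha)_{\mathbf m}M_{\mathbf m}(\mathbf x;\alpha,c)\Psi_{\mathbf m}(z)\Psi_{\mathbf x}(w)\\
&=\Delta(e-z)^{-\alpha}\int_Ke^{(gw\,|\,(e-z/c)(e-z)^{-1})}\,dg .
\end{aligned}
$$

*(2) For $z,w\in V^{\mathbb C}$,*
$$
\begin{aligned}
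\sum_{\mathbf m}e^{\operatorname{tr}w}\Phi_{\mathbf m}(e-w/a)\Psi_{\mathbf m}(z)
&=\sum_{\mathbf m,\mathbf x}C_{\mathbf m}(\mathbf x;a)\Psi_{\mathbf m}(z)\Psi_{\mathbf x}(w)\\
&=e^{\operatorname{tr}(w+z)}\int_Ke^{-(gw|z)/a}\,dg .
\end{aligned}
$$

*All four series converge normally: on each compact set, the sup norms of their terms are summable.*

## 2. Earlier proofs and what is new

The earlier proofs, like ours, pass through the expansions (A) and (B) of Section 3. The work lies in proving these expansions, obtaining the closed form, and justifying the rearrangements.

- **Shibukawa [S]** proves (B) using a Cauchy-type kernel expansion, the Laplace transform on the cone, and analytic continuation. He obtains (A) and part (2) by letting $\alpha\to\infty$. For the closed form he quotes Dib's Laguerre generating function. His estimates use generators of the algebra of invariant differential operators, and the nonnegativity of binomial coefficients, taken from the theory of shifted Jack polynomials.
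- **Kawamoto and Shibukawa [KS, §§2.2, 3.2]** give the shortest derivation I know, and treat every positive Jack parameter. They start from the Laguerre generating function of Baker and Forrester [BF], stated for small $z$, and read off (B) from it. That generating function contains the closed form in (1), and its proof in [BF] rests on a partial differential equation for hypergeometric series of two vector arguments. The rearrangements again use nonnegativity and majorants.
- **Frahm, Ólafsson and Ørsted [FOØ, §3]** prove the Laguerre generating function for $\alpha>\frac d2(r-1)$, with the Laguerre argument in the closed cone. One of their proofs compares Laplace transforms, following an exercise in [FK]. The other uses the unitary equivalence of two models of a highest weight representation.

**What is new is the proof, not the identities.** We obtain (A) directly from the definition of the binomial coefficients. We turn (A) into (B) with one commutator, and we deduce convergence afterwards from the holomorphy of the closed form. The argument uses none of the following:

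- a known Laguerre generating function, or the expansion of $\Delta(e-z)^{-\alpha}$;
- a Laplace transform or a hypergeometric differential equation;
- positivity or growth estimates for binomial coefficients;
- analytic continuation or a limit in $\alpha$.

The tools are classical. Identity (A) goes back to Bingham [B] for zonal polynomials and Lassalle [L] for Jack polynomials. The commutator (3) is familiar in Jack theory [M, BF], and $R$ below is a raising operator of Kerov type [O]. Casimir commutators are used in a similar way in [BOØ]. Exponentiating a raising operator to obtain a generating function is Weisner's method [W].

## 3. Proof

In Steps 1–3, functions stand for their Taylor series at the origin, and identities are identities of formal power series. Each sum has finitely many terms in each degree, so it may be rearranged freely.

### Step 1. Multiplication by an exponential is dual to translation

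For a polynomial $p$ and a power series $f$, let $\langle p,f\rangle=(p(\partial)f)(0)$ be the Fischer pairing. Its Hermitian version is $U$-invariant, and the $\Phi_{\mathbf m}$ are real on $V$. By (F1) and Schur's lemma, $\langle\Phi_{\mathbf m},\Phi_{\mathbf k}\rangle=0$ for $\mathbf m\ne\mathbf k$.

The product rule gives $p(\partial)\big(e^{(y|z)}f\big)=e^{(y|z)}p(y+\partial)f$, so
$$
\langle\Phi_{\mathbf m},e^{(y|\cdot)}f\rangle=\langle\Phi_{\mathbf m}(y+\cdot),f\rangle. \tag{1}
$$
Taking $y=e$, $f=1$ and using (F2) gives $\langle\Phi_{\mathbf m},\Psi_{\mathbf m}\rangle=1$. Hence $\langle\Phi_{\mathbf m},\cdot\rangle$ extracts the coefficient of $\Psi_{\mathbf m}$ from any $K$-invariant series.

Taking $y=e$, $f=\Psi_{\mathbf k}$ in (1) now gives
$$
e^{\operatorname{tr}z}\Psi_{\mathbf k}(z)=\sum_{\mathbf m}\binom{\mathbf m}{\mathbf k}\Psi_{\mathbf m}(z). \tag{A}
$$
Taking $y=gw$, $f=1$ and averaging over $g\in K$ gives
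$$
E(z,w):=\int_Ke^{(gw|z)}\,dg=\sum_{\mathbf k}\Psi_{\mathbf k}(z)\Phi_{\mathbf k}(w). \tag{2}
$$

### Step 2. One commutator inserts the factor $(\alpha)_{\mathbf m/\mathbf k}$

We claim that, for every $\alpha\in\mathbb C$,
$$
\Delta(e-z)^{-\alpha}\Psi_{\mathbf k}\big(z(e-z)^{-1}\big)=\sum_{\mathbf m\supset\mathbf k}(\alpha)_{\mathbf m/\mathbf k}\binom{\mathbf m}{\mathbf k}\Psi_{\mathbf m}(z). \tag{B}
$$
Let $\tau$ be multiplication by $\operatorname{tr}z$, and put $Rf=\alpha\tau f+(z^2|\nabla f)$. This operator commutes with $K$ and raises degree by one. We show that both sides of (B) equal $e^R\Psi_{\mathbf k}$.

**The left side.** By the spectral theorem, a $K$-invariant series is determined by its restriction to the diagonal $z=\sum z_ie_i$. There $R$ acts as the sum of the commuting operators $R_i=\alpha z_i+z_i^2\partial_i$. Since $R_iz_i^l=(\alpha+l)z_i^{l+1}$, Newton's binomial series gives
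$$
e^{R_i}z_i^l=\sum_{N\ge0}\frac{(\alpha+l)_N}{N!}z_i^{l+N}=(1-z_i)^{-\alpha}\Big(\frac{z_i}{1-z_i}\Big)^l .
$$
Applying this to each monomial of $\Psi_{\mathbf k}$ gives the left side of (B).

**The right side.** Put $Df(z)=\frac12\operatorname{Tr}\big(P(z)f''(z)\big)$, where $f''$ is the Hessian and $\operatorname{Tr}$ is the operator trace. Since $\nabla\operatorname{tr}=e$ and $P(z)e=z^2$, the product rule gives
$$
R=\alpha\tau+[D,\tau]. \tag{3}
$$
Because $P(uz)=uP(z)u^{\mathsf T}$, the operator $D$ commutes with $U$. It therefore acts on $\mathcal P_{\mathbf m}$ by a scalar $\lambda_{\mathbf m}$. As $P(e)$ is the identity, $2\lambda_{\mathbf m}$ is the ordinary Laplacian of $\Delta_{\mathbf m}$ at $e$.

To compute it, let $h_j$ be the projection of $h\in V$ onto $V^{(j)}$. The spectral theorem in $V^{(j)}$ gives
$$
\log\Delta_j(e+h)=\operatorname{tr}h_j-\tfrac12(h_j|h_j)+O(|h|^3).
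$$
Thus, at $e$, the function $\log(\Delta_j/\Delta_{j-1})$ has gradient $e_j$ and Laplacian $\dim V^{(j-1)}-\dim V^{(j)}=-1-d(j-1)$. The $e_j$ are orthonormal, so
$$
\lambda_{\mathbf m}=\tfrac12\sum_j\big(m_j^2-m_j-d(j-1)m_j\big)=\sum_{\square\in\mathbf m}\kappa(\square). \tag{4}
$$

By (A) and (F3), $\tau$ adds one box. By (3) and (4), $R$ does the same with an extra weight:
$$
\tau\Psi_{\mathbf k}=\sum_{\mathbf m=\mathbf k\cup\square}\binom{\mathbf m}{\mathbf k}\Psi_{\mathbf m},\qquad
R\Psi_{\mathbf k}=\sum_{\mathbf m=\mathbf k\cup\square}(\alpha+\kappa(\square))\binom{\mathbf m}{\mathbf k}\Psi_{\mathbf m}.
$$
Every way of building $\mathbf m$ from $\mathbf k$ adds the same set of boxes. So the coefficient of $\Psi_{\mathbf m}$ in $R^N\Psi_{\mathbf k}$ is $(\alpha)_{\mathbf m/\mathbf k}$ times its coefficient in $\tau^N\Psi_{\mathbf k}$. Divide by $N!$, sum over $N$ and use (A). This gives the right side of (B).

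### Step 3. The identities as formal series

For part (1), let $F(z,w)$ be the closed form, and put $t=1-1/c$. We have $(e-z/c)(e-z)^{-1}=e+tz(e-z)^{-1}$ and $(gw|e)=\operatorname{tr}w$. Equations (2) and (B) give
$$
\begin{aligned}
F&=e^{\operatorname{tr}w}\Delta(e-z)^{-\alpha}E\big(z(e-z)^{-1},tw\big)\\
&=\sum_{\mathbf m}\Psi_{\mathbf m}(z)\sum_{\mathbf k\subset\mathbf m}(\alpha)_{\mathbf m/\mathbf k}\binom{\mathbf m}{\mathbf k}t^{|\mathbf k|}\,e^{\operatorname{tr}w}\Phi_{\mathbf k}(w).
\end{aligned}\tag{5}
$$
Term by term in $\mathbf m$, this is the Laguerre series. By (A),
$$
e^{\operatorname{tr}w}\Phi_{\mathbf k}(w)=\omega_{\mathbf k}^{-1}\sum_{\mathbf x}\binom{\mathbf x}{\mathbf k}\Psi_{\mathbf x}(w),
$$
and this substitution turns (5) into the Meixner double series.

For part (2), put $t=-1/a$. The closed form is $F=e^{\operatorname{tr}w}e^{\operatorname{tr}z}E(z,tw)$. Using (A) in place of (B) gives the last line of (5) without the factor $(\alpha)_{\mathbf m/\mathbf k}$. The inner sum is then $e^{\operatorname{tr}w}\Phi_{\mathbf m}(e+tw)$, which gives the single series. The same substitution gives the Charlier double series.

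### Step 4. Convergence

In both parts, $F$ is holomorphic on the stated domain. Let $F_{\mathbf m,\mathbf x}\in\mathcal P_{\mathbf m}\otimes\mathcal P_{\mathbf x}$ be the general term of the double series. Take any $B=\{|z|\le\rho,\ |w|\le\sigma\}$ inside the domain, and let $A=\max_B|F|$.

By Cauchy's inequality for $(s,s')\mapsto F(sz,s'w)$, each bihomogeneous part of $F$ is bounded by $A$ on $B$. By Step 3, $F_{\mathbf m,\mathbf x}$ is the projection of one such part onto $\mathcal P_{\mathbf m}\otimes\mathcal P_{\mathbf x}$. If $\chi_{\mathbf m}$ is the character of $\mathcal P_{\mathbf m}$, the projection onto $\mathcal P_{\mathbf m}$ is
$$
p\longmapsto d_{\mathbf m}\int_U\overline{\chi_{\mathbf m}(u)}\;p(u^{-1}\,\cdot)\,du .
$$
Since $|\chi_{\mathbf m}|\le d_{\mathbf m}$ and $B$ is $U\times U$-invariant, we get $|F_{\mathbf m,\mathbf x}|\le A\,d_{\mathbf m}^2d_{\mathbf x}^2$ on $B$.

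The homogeneous polynomials of degree $N$ have dimension $\sum_{|\mathbf m|=N}d_{\mathbf m}\le(N+1)^n$. Hence, for $0<q<1$, homogeneity gives
$$
\sum_{\mathbf m,\mathbf x}\max_{qB}|F_{\mathbf m,\mathbf x}|\le A\Big(\sum_{N\ge0}(N+1)^{2n}q^N\Big)^2<\infty .
$$
Every compact subset of the domain lies in some $qB$, so the double series converges normally. Its sum is holomorphic and has the same Taylor series as $F$, so it equals $F$.

For the same reason, $\sum_{\mathbf x}F_{\mathbf m,\mathbf x}$ equals the $\mathbf m$-th term of the single series. That series therefore also converges normally to $F$. $\blacksquare$

## 4. A consequence: orthogonality

The main application in [S] is the orthogonality relation, obtained there through unitary Laplace and Cayley transforms. It too has a short direct proof.

**Corollary** ([S, Theorem 3.11(1)]). *For $\alpha>\frac nr-1$ and $0<c<1$, writing $M_{\mathbf m}(\mathbf x)=M_{\mathbf m}(\mathbf x;\alpha,c)$,*
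$$
\sum_{\mathbf x}\omega_{\mathbf x}(\alpha)_{\mathbf x}c^{|\mathbf x|}M_{\mathbf m}(\mathbf x)M_{\mathbf l}(\mathbf x)
=\frac{\delta_{\mathbf m,\mathbf l}\;c^{-|\mathbf m|}}{(1-c)^{r\alpha}\,\omega_{\mathbf m}(\alpha)_{\mathbf m}} .
$$

*Proof.* Apply $\langle\Phi_{\mathbf m},\cdot\rangle$ in the variable $w$ to part (1), and use the evident symmetry $M_{\mathbf x}(\mathbf m)=M_{\mathbf m}(\mathbf x)$. This gives the generating function
$$
\sum_{\mathbf x}(\alpha)_{\mathbf x}M_{\mathbf m}(\mathbf x)\Psi_{\mathbf x}(z)=\Delta(e-z)^{-\alpha}\Phi_{\mathbf m}\big((e-z/c)(e-z)^{-1}\big),
$$
with normal convergence on $\mathcal D$.

Put $z=c(e+y)$ and expand termwise at $y=0$. The right side is $(1-c)^{-r\alpha}(c-1)^{-|\mathbf m|}\Phi_{\mathbf m}(y)$ plus terms of higher degree. Comparing coefficients of $\Phi_{\mathbf k}(y)$ for $|\mathbf k|\le|\mathbf m|$ gives
$$
\sum_{\mathbf x}\omega_{\mathbf x}(\alpha)_{\mathbf x}c^{|\mathbf x|}M_{\mathbf m}(\mathbf x)\binom{\mathbf x}{\mathbf k}=\delta_{\mathbf m,\mathbf k}\,(1-c)^{-r\alpha}(c-1)^{-|\mathbf m|}.
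$$
We may assume $|\mathbf l|\le|\mathbf m|$. Inserting the definition of $M_{\mathbf l}$ gives the result. $\blacksquare$

## 5. Two remarks

**Proof of (F3) from (F1).** Step 1 does not use (F3). By (A), it therefore suffices to show that $\tau$ adds one box.

Suppose $\Psi_{\mathbf m}$ occurs in $\tau\Psi_{\mathbf k}$. Then $\mathcal P_{\mathbf m}$ is a constituent of $\mathcal P_{(1)}\otimes\mathcal P_{\mathbf k}$, where $\mathcal P_{(1)}$ is the space of linear forms. So its highest weight is that of $\mathcal P_{\mathbf k}$ plus a weight of $\mathcal P_{(1)}$.

Under $z\mapsto P(\sum s_ie_i)z$ with $|s_i|=1$, the polynomial $\Delta_{\mathbf m}$ has weight $\prod s_i^{2m_i}$. By the Peirce decomposition, the linear forms have weights $s_is_j$. Thus $2\mathbf m=2\mathbf k+\epsilon_i+\epsilon_j$ for some standard basis vectors $\epsilon_i,\epsilon_j$. Parity forces $i=j$.

**Other Jack parameters.** For any $d>0$, the Jack polynomials of parameter $2/d$ are eigenfunctions of
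$$
D=\tfrac12\sum_iz_i^2\partial_i^2+\tfrac d2\sum_{i\ne j}\frac{z_iz_j}{z_i-z_j}\,\partial_i
$$
with eigenvalues (4), and this operator satisfies (3). Identity (A) holds by [L], and (F3) by [OO]. If $E$ is defined by the series in equation (2), Steps 2 and 3 apply unchanged. They give the Jack version of the theorem (cf. [KS]) as an identity of formal series. Step 4 uses the group $U$, and we claim it only for symmetric cones, the setting of the theorem.

## References

[B] C. Bingham, An identity involving partitional generalized binomial coefficients, *J. Multivariate Anal.* 4 (1974), 210–223.

[BF] T. H. Baker and P. J. Forrester, The Calogero–Sutherland model and generalized classical polynomials, *Comm. Math. Phys.* 188 (1997), 175–216.

[BOØ] T. Branson, G. Ólafsson and B. Ørsted, Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup, *J. Funct. Anal.* 135 (1996), 163–205.

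[FK] J. Faraut and A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[FOØ] J. Frahm, G. Ólafsson and B. Ørsted, Generalized Laguerre functions and Whittaker vectors for holomorphic discrete series, arXiv:2207.05967.

[KS] Y. Kawamoto and G. Shibukawa, Transforms between multivariate Laguerre and Meixner polynomials and their applications to gateways, arXiv:2611.13932.

[L] M. Lassalle, Coefficients binomiaux généralisés et polynômes de Macdonald, *J. Funct. Anal.* 158 (1998), 289–324. The Jack case is stated in arXiv:math/0703487, §2.3.

[M] I. G. Macdonald, Hypergeometric functions I, arXiv:1309.4568.

[O] A. Okounkov, SL(2) and z-measures, in *Random Matrix Models and Their Applications*, MSRI Publ. 40 (2001), 407–420.

[OO] A. Okounkov and G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, *Math. Res. Lett.* 4 (1997), 69–78.

[S] G. Shibukawa, Multivariate Meixner, Charlier and Krawtchouk polynomials, arXiv:1404.7491; published version in *J. Lie Theory* 26 (2016), 439–477. Theorem numbers refer to the arXiv version.

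[W] L. Weisner, Group-theoretic origin of certain generating functions, *Pacific J. Math.* 5 (1955), 1033–1039.
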